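\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\Cay}{\mathrm{Cay}}
\renewcommand{\emptyset}{\varnothing}

\title[A short proof of amenable absorption]{A short proof of amenable absorption for hyperbolically embedded subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an infinite hyperbolically embedded subgroup of a group $G$. Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana showed that $\cL(H)$ contains every amenable von Neumann subalgebra of $\cL(G)$ which it meets in a diffuse algebra. We give a short proof of this theorem, directly from the definitions. It rests on one thin triangle, one partition of unity and the Cauchy--Schwarz inequality.
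\end{abstract}

\maketitle

\section{Introduction}

By Connes' theorem \cite{Co76}, amenable tracial von Neumann algebras are well understood as abstract algebras. Much less is known about their position inside a non-amenable one. The first explicit maximal amenable subalgebra of a free group factor was found by Popa \cite{Po83}: it is the abelian algebra generated by one free generator. Houdayer \cite{Ho15} developed Popa's asymptotic orthogonality method to prove \emph{amenable absorption} in free products: an amenable subalgebra of $\mathcal M_1*\mathcal M_2$ that meets $\mathcal M_1$ diffusely lies in $\mathcal M_1$.

Boutonnet and Carderi \cite{BC17} proved that $\cL(H)$ is maximal amenable in $\cL(G)$ when $H$ is an infinite maximal amenable subgroup of a hyperbolic group $G$. In \cite{BC15} they found a second proof, which uses central states in place of central sequences. They also remarked there, without details, that the method extends to give absorption for these inclusions \cite[Section 2.1]{BC15}. Their idea led to Ozawa's short proof of absorption in tracial free products \cite{Oz15}, and to the theorem of Boutonnet and Houdayer on amalgamated free products \cite{BH18}.

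\subsection{Main results}
The purpose of this note is to give an elementary proof of the following theorem of Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana.

\begin{main}[\cite{ACFI}]\label{A}
Suppose that $H$ is an infinite hyperbolically embedded subgroup of a group $G$. If $\Q\subset\cL(G)$ is an amenable von Neumann subalgebra and $\Q\cap\cL(H)$ is diffuse, then $\Q\subset\cL(H)$.
\end{main}

Here $G$ need not be countable and $H$ need not be amenable. The theorem covers infinite maximal amenable subgroups of hyperbolic groups, infinite peripheral subgroups of relatively hyperbolic groups, and the maximal virtually cyclic subgroup containing a pseudo-Anosov mapping class; see \cite{DGO}. Applied to an algebra $\Q\supset\cL(H)$, it gives the following.

\begin{mcor}[\cite{ACFI}; see also \cite{BC17}]
If, in addition, $H$ is amenable, then $\cL(H)$ is maximal amenable in $\cL(G)$.
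\end{mcor}

The proof in \cite{ACFI}, the only earlier one we know in this generality, has four stages. The polygon inequality \cite[Proposition 4.14]{DGO} shows, through \cite[Theorem 2.8]{CDS}, that certain alternating words of arbitrary length are nontrivial. Lyapunov's convexity theorem then produces unitaries $a_i\in\Q\cap\cL(H)$ adapted to these words. Next, the norms of averages of $a_iu_ga_i^*\otimes\overline{a_iu_ga_i^*}$ are estimated by bounding all their moments, through a count of non-crossing pairings. Finally, this estimate is played against the amenability of $\Q$, as in \cite{Oz15}.

The proof below uses none of these stages. Given $g\in G\setminus H$, we cover the relative Cayley graph by two half-spaces, according to whether a vertex is closer to $g$ or to $1$. The first half-space is disjoint from its translate by $h$ for all but finitely many $h\in H$ (Lemma \ref{halfspace}). A $\Q$-central state gives no mass to such a set (Lemma \ref{null}). Using this for $g$ and $g^{-1}$, we see in one line that $u_g$ is orthogonal to $\Q$.

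The central state strategy is that of \cite{BC15}. The last step is the one used in \cite[Section 3]{BH18}, where the role of the half-space is played by the reduced words that begin in a given factor. Lemma \ref{null} is a variant of the familiar fact that a state which is central for a diffuse algebra vanishes on compact operators. Lemma \ref{halfspace} is proved by a standard thin triangle shortcut, and is a relative of the Behrstock-type inequalities for nearest point projections to cosets of $H$; see \cite[Section 5]{BBFS}. Osin, Toyosawa and Yang \cite[Section 3.2]{OTY} recently used such projections to build a similar two-set cover of $G$, in order to prove proper proximality. The contribution of this note is the observation that metric half-spaces can replace reduced words, and that the one property required of them follows directly from the definition of a hyperbolic embedding.

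\section{Preliminaries}

\subsection{Tracial von Neumann algebras}
The algebra $\cL(G)\subset\B(\ell^2G)$ is generated by the left translation unitaries $u_g$, $g\in G$, and $\tau$ denotes its canonical trace. Subalgebras are unital. For $W\subset G$, let $P_W$ be the orthogonal projection of $\ell^2G$ onto $\ell^2W$, so that $u_gP_W=P_{gW}u_g$.

A state $\varphi$ on $\B(\ell^2G)$ is \emph{$\Q$-central} if $\varphi(aT)=\varphi(Ta)$ for all $a\in\Q$ and $T\in\B(\ell^2G)$. We use two textbook facts.
\begin{enumerate}
\item[(a)] If $\Q\subset\cL(G)$ is amenable, then $\tau$ extends to a $\Q$-central state on $\B(\ell^2G)$.
\item[(b)] If $\A\subset\cL(G)$ is diffuse and $n\geq1$, then $\A$ contains mutually orthogonal projections $p_1,\dots,p_n$ of trace $1/n$.
\end{enumerate}
For (a), use the injectivity of $\Q$ to extend the trace-preserving expectation $\cL(G)\to\Q$ to a conditional expectation $\B(\ell^2G)\to\Q$, and compose with $\tau$.

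\begin{lem}\label{null}
Let $H$ be any subgroup of $G$, and let $W\subset G$ be a set for which
\[
F=\{h\in H : W\cap hW\neq\emptyset\}
\]
is finite. If $\A\subset\cL(H)$ is a diffuse von Neumann subalgebra and $\varphi$ is an $\A$-central state on $\B(\ell^2G)$, then $\varphi(P_W)=0$.
\end{lem}

\begin{proof}
Write $P=P_W$. Since $Pu_hP=P_{W\cap hW}u_h=0$ for $h\in H\setminus F$, we have
\[
PaP=\sum_{h\in F}\tau(au_h^*)\,Pu_hP,\quad\text{for all }a\in\cL(H).
\]
Indeed, both sides are linear and weakly continuous in $a$, and they agree on the group unitaries. If $p\in\cL(H)$ is a projection, then $|\tau(pu_h^*)|\leq\tau(p)$, and therefore
\[
\|pPp\|=\|Pp\|^2=\|PpP\|\leq|F|\,\tau(p).
\]
Take $p_1,\dots,p_n\in\A$ as in (b). Centrality gives $\varphi(p_iP)=\varphi(p_iPp_i)$, so
\[
\varphi(P)=\varphi\Big(\sum_{i=1}^np_iPp_i\Big)\leq\Big\|\sum_{i=1}^np_iPp_i\Big\|=\max_i\|p_iPp_i\|\leq\frac{|F|}{n}.
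\]
Now let $n\to\infty$.
\end{proof}

\subsection{Hyperbolically embedded subgroups}
Let $H$ be a subgroup of $G$, and let $X\subset G$ be such that $X\cup H$ generates $G$. In the Cayley graph $\Gamma=\Cay(G,X\sqcup H)$, the vertices in $H$ and the $H$-labeled edges between them form a complete subgraph $\Cay(H,H)$. A path in $\Gamma$ is \emph{admissible} if it uses no edge of this subgraph. Left translation by an element of $H$ preserves admissibility.

\begin{defn}[\cite{DGO}]\label{he}
The subgroup $H$ is \emph{hyperbolically embedded} in $G$ if $X$ can be chosen so that
\begin{enumerate}
\item[(i)] $\Gamma$ is hyperbolic, and
\item[(ii)] for each $n$, only finitely many elements of $H$ are joined to $1$ by an admissible path of length at most $n$.
\end{enumerate}
\end{defn}

From now on we fix such $H$ and $X$. The graph metric $d$ on $G$ is left invariant, and $H$ has diameter at most $1$. We write $[x,y]$ for a geodesic from $x$ to $y$. By (i), there is an integer $\delta\geq0$ such that geodesic triangles are \emph{$\delta$-thin}: each vertex on one side is within distance $\delta$ of a vertex on one of the other two sides.

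\section{Half-spaces in the relative Cayley graph}

For $g\in G\setminus H$, define the half-space
\[
W_g=\{x\in G : d(x,g)\leq d(x,1)\}.
\]
By left invariance, $gW_{g^{-1}}=\{x\in G: d(x,1)\leq d(x,g)\}$. Hence
\begin{equation}\label{cover}
G=W_g\cup gW_{g^{-1}}.
\end{equation}
For example, if $G=H*\langle t\rangle\cong H*\mathbb Z$ and $X=\{t\}$, then $W_t$ consists of the reduced words that begin with a positive power of $t$, and its $H$-translates are pairwise disjoint. In general this holds up to a finite error.

\begin{lem}\label{halfspace}
For every $g\in G\setminus H$, the set $\{h\in H : W_g\cap hW_g\neq\emptyset\}$ is finite.
\end{lem}

\begin{proof}
First, \emph{every geodesic from a vertex $x\in W_g$ to $g$ is admissible}. Otherwise it traverses an edge of $\Cay(H,H)$, starting at some $v\in H$, and at least one more edge follows because $g\notin H$. Then $d(x,g)\geq d(x,v)+2>d(x,1)$, contrary to $x\in W_g$.

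Put $r=d(1,g)$ and $R=2r+\delta+2$. Let $h\in H$ and $x\in W_g\cap hW_g$, and consider a geodesic triangle with corners $x$, $g$, $hg$. Its sides $[x,g]$ and $[x,hg]$ are admissible, by the first paragraph applied to $x$ and to $h^{-1}x$. Since $d(g,hg)\leq 2r+1$, the closed ball $B$ of radius $2r+1$ about $g$ contains the third side. It also contains $H$.

We claim that \emph{$g$ and $hg$ are joined by an admissible path of length at most $4R$}. If $d(g,x)\leq R$, the path along the two sides through $x$ has length at most $R+(R+2r+1)\leq4R$. Otherwise, let $y$ be the vertex of $[x,g]$ with $d(g,y)=R$. No vertex within distance $\delta$ of $y$ lies in $B$. Thinness therefore gives a vertex $z$ of $[x,hg]$ with $d(y,z)\leq\delta$, and $[y,z]$ misses $H$. Follow the first side from $g$ to $y$, cross along $[y,z]$, and follow the second side from $z$ to $hg$. This path is admissible, and its length is
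\[
d(g,y)+d(y,z)+d(z,hg)\leq R+\delta+(\delta+R+2r+1)\leq4R,
\]
which proves the claim.

Finally, fix $k\in H$ nearest to $g$, independently of $h$. A geodesic $[k,g]$ has length at most $r$ and meets $H$ only in $k$, so it is admissible. Attaching it and its translate by $h$ to the path from the claim, we get an admissible path from $k$ to $hk$ of length at most $4R+2r$. The translate of this path by $k^{-1}$ joins $1$ to $k^{-1}hk\in H$. By Definition \ref{he}(ii), this leaves finitely many possibilities for $h$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{proof}
By (a), there is a $\Q$-central state $\varphi$ on $\B(\ell^2G)$ extending $\tau$. Fix $g\in G\setminus H$, and put $P=P_{W_g}$ and $P'=P_{W_{g^{-1}}}$. By \eqref{cover},
\[
(1-P)\,u_g\,(1-P')=(1-P_{W_g})(1-P_{gW_{g^{-1}}})\,u_g=0.
\]
Lemma \ref{halfspace} and Lemma \ref{null}, applied with $\A=\Q\cap\cL(H)$, give $\varphi(P)=\varphi(P')=0$. By the Cauchy--Schwarz inequality, $\varphi(PT)=\varphi(TP')=0$ for all $T\in\B(\ell^2G)$. Hence, for every $a\in\Q$,
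\[
\tau(au_g)=\varphi\big(au_g(1-P')\big)=\varphi\big(u_g(1-P')a\big)=\varphi\big((1-P)u_g(1-P')a\big)=0,
\]
where the second equality holds because $\varphi$ is $\Q$-central. As $g\in G\setminus H$ was arbitrary, the Fourier coefficients of $a$ vanish outside $H$. Thus $a\in\cL(H)$.
\end{proof}

\begin{thebibliography}{BBFS19}

\bibitem[ACFI26]{ACFI} J.~F. Ariza Mej\'ia, I. Chifan, A. Fern\'andez Quero and A. Ioana, \emph{Amenable absorption in von Neumann algebras of hyperbolic groups}, preprint (2026), arXiv:2606.10105.

\bibitem[BBFS19]{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32.

\bibitem[BC15]{BC15} R. Boutonnet and A. Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015), 1688--1705.

\bibitem[BC17]{BC17} R. Boutonnet and A. Carderi, \emph{Maximal amenable subalgebras of von Neumann algebras associated with hyperbolic groups}, Math. Ann. \textbf{367} (2017), 1199--1216.

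\bibitem[BH18]{BH18} R. Boutonnet and C. Houdayer, \emph{Amenable absorption in amalgamated free product von Neumann algebras}, Kyoto J. Math. \textbf{58} (2018), 583--593.

\bibitem[CDS23]{CDS} I. Chifan, S. Das and B. Sun, \emph{Invariant subalgebras of von Neumann algebras arising from negatively curved groups}, J. Funct. Anal. \textbf{285} (2023).

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

\bibitem[Ho15]{Ho15} C. Houdayer, \emph{Gamma stability in free product von Neumann algebras}, Comm. Math. Phys. \textbf{336} (2015), 831--851.

\bibitem[OTY26]{OTY} D. Osin, K. Toyosawa and Z. Yang, \emph{A paradoxical route from hyperbolic geometry to proper proximality}, preprint (2026), arXiv:2609.21896.

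\bibitem[Oz15]{Oz15} N. Ozawa, \emph{A remark on amenable von Neumann subalgebras in a tracial free product}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{91} (2015), 104.

\bibitem[Po83]{Po83} S. Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

\end{thebibliography}

\end{document}
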